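\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\begin{document}

\title[Betti numbers of degenerate flag varieties]
{Dellac configurations and log-concavity of the Betti numbers of degenerate flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Betti numbers of the degenerate flag varieties of type A and of their symplectic and orthogonal
versions. These numbers count ordinary and symmetric Dellac configurations by inversions, and Bigeni and Feigin
conjectured that they form unimodal sequences. We prove that in all five types they are strictly log-concave,
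over the whole range of degrees, once the ambient dimension is large enough. This settles the conjecture up to
finitely many cases. We also express all the Poincar\'e polynomials as sums over Motzkin paths and obtain
continued fractions in the two symplectic types.
\end{abstract}

\maketitle

\section*{Introduction}
The aim of this paper is to describe the shape of the Poincar\'e polynomials of the degenerate flag varieties.

Let $E$ be a complex vector space with basis $e_1,\dots,e_N$, and let $pr_k$ be the operator which kills $e_k$
and fixes the other basis vectors. Feigin's degenerate flag variety $F^a_N$ parametrizes the tuples of subspaces
$(V_1,\dots,V_{N-1})$ with $\dim V_k=k$ and $pr_{k+1}V_k\subset V_{k+1}$. It is paved by affine cells. The cells
are labeled by the Dellac configurations, and the dimension of a cell is the number of inversions \cite{F1}.
The Poincar\'e polynomials are the Han--Zeng $q$-analogues of the normalized median Genocchi numbers, and their
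generating function is a continued fraction \cite{F2,HZ}.

Now let $n=\lfloor N/2\rfloor$. Take a skew-symmetric or symmetric form of maximal rank on $E$ with
$(e_k,e_{N+1-k})=1$ for $k\le n$ and $(e_i,e_j)=0$ for $i+j\ne N+1$. Consider the tuples $(V_1,\dots,V_n)$ as
above such that $(V_n,V_n)=0$ if $N$ is even, and $(V_n,pr_{n+1}V_n)=0$ if $N$ is odd. They form a variety denoted
by $SpF^a_N$ or $SOF^a_N$, according to the type of the form. The even symplectic case goes back to \cite{FFL}
and the other three to Bigeni and Feigin \cite{BF1}. The main theorem of \cite{BF1} provides affine pavings of
these varieties, with cells labeled by the symmetric Dellac configurations, and computes the dimensions of the
cells by two inversion statistics.

This leads to the following questions about the resulting five families.
\begin{itemize}
\item Do the type $A$ formulas for the Poincar\'e polynomials extend to the other types?
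\item Are the Betti numbers unimodal, as conjectured in the Appendix of \cite{BF1}?
\item Does a stronger inequality hold?
\end{itemize}
The only earlier result on the second question that we know of concerns the lower half of the degrees.
The varieties $F^a_N$ and $SpF^a_{2n}$ are Schubert varieties \cite{CL}, so their Betti numbers increase up to the
middle degree by \cite{BE}. The polynomials are not palindromic, so this does not give unimodality.

For each of our varieties we write $D$ for the dimension and $P(q)=\sum_{j=0}^D b_jq^j$ for the Poincar\'e
polynomial, $b_j=\dim H^{2j}$. Our main result is the following.

\begin{thm}\label{main}
There exists $N_0$ such that for all $N\ge N_0$ the Betti numbers of $F^a_N$, $SpF^a_N$ and $SOF^a_N$ satisfy
\[
b_j^2>b_{j-1}b_{j+1}\qquad\text{for all } 0<j<D.
\]
In particular, the Bigeni--Feigin conjecture holds in all five types for $N\ge N_0$.
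\end{thm}

The proof uses compactness and gives no value of $N_0$. Thus we do not prove the conjecture in full: finitely
many cases remain open. The strict inequalities do fail for some small $N$ (see the Appendix).

Our starting point is a formula for $P(q)$ as a sum over Motzkin paths, valid for all $N$ and in all types
(Theorem \ref{paths}). It has the following consequence. Put $[m]=1+q+\dots+q^{m-1}$, and let
$H_n(q)=q^DP(1/q)$ be the reversed Poincar\'e polynomial of the $n$-th member of a family.

\begin{thm}\label{cf}
Let $j\in\{1,2\}$. For the family $SpF^a_{2n+j-1}$ one has
\[
\sum_{n\ge0}H_n(q)t^n=\cfrac{1}{1-\cfrac{\alpha_1t}{1-\cfrac{\alpha_2t}{1-\cdots}}},\qquad
\begin{aligned}
\alpha_{2k-1}&=[2k][2k+j-1]/[2],\\
\alpha_{2k}&=q[2k][2k+j]/[2].
\end{aligned}
\]
\end{thm}

For $q=1$, continued fractions for these sequences are due to Randrianarivony and Zeng \cite{RZ};
see \cite{BF2} for the identification with symmetric Dellac configurations.

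To prove Theorem \ref{main} we tilt the coefficients exponentially and apply a local limit theorem to second
differences. This strategy is classical, see Odlyzko and Richmond \cite{OR}. It was used for the central
coefficients of $q$-multinomials in \cite{CJZ}, see also \cite{O}. Our polynomials are not products, and we need
all the coefficients. We handle the sum over paths with the discrete Pr\'ekopa--Leindler inequality of Klartag
and Lehec \cite{KL}, in the form given by Halikias, Klartag and Slomka \cite{HKS}.

The plan of the paper is the following. In Section \ref{S1} we prove the path formula and Theorem \ref{cf}.
In Section \ref{S2} we introduce random paths and reduce Theorem \ref{main} to four cases.
Section \ref{S3} treats the central coefficients, Section \ref{S4} the cells of small dimension, and
Section \ref{S5} the two cases corresponding to cells of small codimension. The Appendix contains examples.

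\section{Poincar\'e polynomials and Motzkin paths}\label{S1}

\subsection{The path formula}
A \emph{path} is a sequence $p=(p_0,\dots,p_n)$ of positive integers with $p_0=1$ and steps
$p_k-p_{k-1}\in\{1,0,-1\}$, called up, level and down. Let $d=d(p)$ be the number of down steps. Put
\[
w(m,m)=[m]^2,\qquad w(m,m+1)=w(m+1,m)=\frac{[m][m+1]}{[2]}.
\]
These are palindromic polynomials with nonnegative coefficients. To each family we attach an end weight $\ve$:
\[
\begin{array}{c|ccccc}
 & F^a_n & SpF^a_{2n} & SpF^a_{2n+1} & SOF^a_{2n} & SOF^a_{2n+1}\\ \hline
D & \binom n2 & n^2 & n^2+n & n^2-n & n^2\\
\ve(m) & \delta_{m,1} & q^{m-1} & q^{m-1}[m] & 1 & [m]
\end{array}
\]
Note that $n=N$ in type $A$. In that type the next theorem, and the decomposition used in its proof, are known
\cite{CFR,F2}.

\begin{thm}\label{paths}
In all five types $H_n(q)=\sum_pW_p(q)$, where
\[
W_p(q)=q^{d(p)}\ve(p_n)\prod_{k=1}^nw(p_{k-1},p_k).
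\]
\end{thm}
\begin{proof}
Our varieties are defined over $\bZ[1/2]$. If the number of points over each finite field $\mathbb F_q$ of odd
characteristic is given by a polynomial in $q$, then this polynomial is the $E$-polynomial \cite{Ka}.
The latter equals $P(q)$, because there is an affine paving \cite{F1,BF1}. So it suffices to count points.

Let $E_k^+$ be spanned by $e_1,\dots,e_k$ and $E_k^-$ by the other basis vectors. A subspace $V_k$ is determined by
its projection $V_k^+$ to $E_k^+$, the intersection $V_k^-=V_k\cap E_k^-$, and a linear map
$\varphi_k:V_k^+\to E_k^-/V_k^-$. Put $f_k=\dim V_k^-$ (so $f_0=0$) and $\delta_k=f_{k+1}-f_k$.
The condition $pr_{k+1}V_k\subset V_{k+1}$ means that
\[
V_k^+\subset V_{k+1}^+,\qquad pr_{k+1}V_k^-\subset V_{k+1}^-,\qquad pr_{k+1}\varphi_k=\varphi_{k+1}|_{V_k^+}.
\]
Fix the numbers $f_k$ and put $m=f_n$, $t=n-m$.

First choose $V_1^+\subset\dots\subset V_n^+$. There are $\prod_{k<n}\binom{f_k+1}{f_{k+1}}_q$ ways to do this.

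Next choose $V_n$. In type $A$ we have $V_n=E$ and $m=0$. In the other types, for even $N$, the space $V_n^-$ must be
the annihilator of $V_n^+$ in $E_n^-$. Then $\varphi_n$ is a bilinear form on $V_n^+$, which must be symmetric in
the symplectic case and skew in the orthogonal case. This gives $q^{t(t+1)/2}$ and $q^{t(t-1)/2}$ choices
respectively. For odd $N$, the space $V_n^-$ is any hyperplane in the $(m+1)$-dimensional annihilator and
$\varphi_n$ has $t$ more free parameters. So the count is multiplied by $q^t[m+1]$.

Finally choose $(V_k^-,\varphi_k)$ for $k=n-1,\dots,0$. There are $\binom{f_{k+1}+1}{f_k}_q$ choices of $V_k^-$.
The map $E_k^-/V_k^-\to E_{k+1}^-/V_{k+1}^-$ is onto, with kernel of dimension $1+\delta_k$. Hence there are
$q^{(k-f_k)(1+\delta_k)}$ choices of $\varphi_k$.

The count vanishes unless $p_k=f_k+1$ is a path, and then the two $q$-binomials with index $k$ multiply to
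$w(p_k,p_{k+1})$. The first and the last stage together have degree
\[
\sum_{k=0}^{n-1}\bigl(k(1+\delta_k)+f_{k+1}(1-\delta_k)\bigr)=\binom n2+nm-\binom{m+1}2-d,
\]
since $\sum\delta_k^2=2d+m$. Adding the degree of the middle stage, we get $D-d-m$ in the symplectic types and
$D-d$ otherwise. Since the $q$-binomials are palindromic, the reversed count is $W_p(q)$.
\end{proof}

\subsection{Types A and C}
We use the notation $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$, with several arguments denoting a product.

\begin{prop}\label{integral}
In type $A$ and in both symplectic types, for $|q|<1$,
\[
H_n(q)=\frac{1}{(1-q)^n(1-q^2)^n}\int_0^\pi(1+q+2\sqrt q\cos\chi)^nK(\sqrt q,\chi)\sin^2\chi\,d\chi .
\]
Here $K$ does not depend on $n$. It is continuous, holomorphic in $\sqrt q$ and positive for $0\le\sqrt q<1$,
and $K(0,\chi)=2/\pi$.
\end{prop}
\begin{proof}
We may assume $0<q<1$; the general case follows by analytic continuation.
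Define operators on power series in $x$ by
\[
\nabla g=g(x)-g(qx),\qquad Tg=\nabla\bigl(x^{-1}(1+x)(1+qx)\nabla g\bigr).
\]
By Theorem \ref{paths}, $(1-q)^n(1-q^2)^nH_n$ is the coefficient of $x$ in $T^n\sum_{m\ge1}\ve(m)x^m$.

Let $\beta=0$ in type $A$ and $\beta=1$ in the symplectic types. Put $Q=q^{1+\beta}$ and
$g_i=(-qx;q)_i/(\beta qx;q)_i$. Applying twice the identity
\[
\nabla\frac{(-ax;q)_i}{(bx;q)_i}=(a+b)(1-q^i)\,x\,\frac{(-aqx;q)_{i-1}}{(bx;q)_{i+1}},
\]
we obtain
\begin{equation}\label{bidiag}
Tg_i=q^{-i}(1-q^i)(1-q^{i+1})(g_{i+1+\beta}-g_i).
\end{equation}
The coefficient of $x$ in $g_i$ is $(1+\beta)q[i]$. The series $\sum\ve(m)x^m$ is proportional to $g_j-1$, where
$j=2$ in the odd symplectic type and $j=1$ otherwise. Let $\mathcal L$ be the linear functional on polynomials in
$y$ with $\mathcal L(y^n)=(1-q)^n(1-q^2)^nH_n$. Then \eqref{bidiag} gives
\begin{equation}\label{newton}
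\mathcal L\Bigl(\prod_{i=0}^{k-1}\bigl(q^jQ^iy+(1-q^jQ^i)(1-q^{j+1}Q^i)\bigr)\Bigr)=(q^{j+1},q^jQ;Q)_k .
\end{equation}
Put $A_1=q^{1/2}$, $A_2=Qq^{-1/2}$, $A_3=q^{j+1/2}$, $\zeta=-e^{\sqrt{-1}\chi}$ and
$y=(1-A_1\zeta)(1-A_1/\zeta)$. Then \eqref{newton} reads
$\mathcal L\bigl((A_3\zeta,A_3/\zeta;Q)_k\bigr)=(A_1A_3,A_2A_3;Q)_k$.

The Askey--Wilson integral with one parameter equal to zero \cite[\S14.3]{KLS} states that, for any
$A_i\in(0,1)$,
\begin{equation}\label{AW}
\frac{(Q,A_1A_2,A_1A_3,A_2A_3;Q)_\infty}{2\pi}\,
\frac{(\zeta^2,\zeta^{-2};Q)_\infty}{\prod_{i=1}^3(A_i\zeta,A_i/\zeta;Q)_\infty}\,d\chi
\end{equation}
is a probability measure on $[0,\pi]$. Replacing $A_3$ with $A_3Q^k$, we see that the integral of
$(A_3\zeta,A_3/\zeta;Q)_k$ against \eqref{AW} is $(A_1A_3,A_2A_3;Q)_k$. Hence $\mathcal L$ is integration
against \eqref{AW}. It remains to extract the factor $(1-\zeta^2)(1-\zeta^{-2})=4\sin^2\chi$.
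\end{proof}

\begin{proof}[Proof of Theorem \ref{cf}]
The orthogonal polynomials of \eqref{AW} are the continuous dual $Q$-Hahn polynomials. In the variable $y$ their
recurrence \cite[\S14.3]{KLS} is
$y\,\Phi_k=-\gamma_{2k+1}\Phi_{k+1}+(\gamma_{2k}+\gamma_{2k+1})\Phi_k-\gamma_{2k}\Phi_{k-1}$, where
\[
\gamma_{2k-1}=(1-Q^k)(1-q^{j+1}Q^{k-1}),\qquad \gamma_{2k}=q(1-Q^k)(1-q^jQ^k).
\]
The Jacobi fraction of this recurrence is the contraction of the Stieltjes fraction with coefficients $\gamma_k$.
Now put $Q=q^2$ and divide $\gamma_k$ by $(1-q)(1-q^2)$.
\end{proof}

\section{Random paths}\label{S2}

\subsection{Tilting}
Fix one of the five families and write $H_n(q)=\sum_sa_sq^s$, so that $a_s=b_{D-s}$. For $r=e^u>0$ we define a
random pair $(p,X)$. The probability of $(p,s)$ is $r^s/H_n(r)$ times the coefficient of $q^s$ in $W_p$.
In particular $\Pr(X=s)=a_sr^s/H_n(r)$. Since $a_0,a_D>0$, the mean $\bE X$ increases from $0$ to $D$ with $r$.

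Suppose that Theorem \ref{main} fails. Then for infinitely many $n$ there is an integer $s\in(0,D)$ with
\begin{equation}\label{bad}
a_s^2\le a_{s-1}a_{s+1}.
\end{equation}
We choose $r=r(n)$ so that $\bE X=s$. All limits below are taken along this sequence. We pass to subsequences
freely, and $c,C$ denote positive constants independent of $n$. We may assume that one of the following holds:
\begin{enumerate}
\item[(I)] $nu$ is bounded;
\item[(II)] $nu\to+\infty$;
\item[(III)] $nu\to-\infty$ and $r\to1$;
\item[(IV)] $r\to r_0$, where $0\le r_0<1$.
\end{enumerate}
In each case we will contradict \eqref{bad}. We use the parameters
\[
\rho=\min(r,1/r),\qquad \ell=\min\bigl(n,(1-\rho)^{-1}\bigr),\qquad \sigma^2=n\rho\ell^2,
\]
and we assume that $\rho$ either tends to $1$ or stays away from $1$.

From now on $[m]$ and $\ve(m)$ are evaluated at $q=r$ unless stated otherwise. The law of the path is
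\begin{equation}\label{law}
\pi(p)\ \propto\ \prod_{k=1}^n\om(p_k-p_{k-1})U_k(p_k),\qquad \om(1)=1,\ \om(0)=1+r,\ \om(-1)=r.
\end{equation}
Here $U_k(m)=[m]^2$ for $k<n$, $U_n(m)=[m]\ve(m)$, and $U_k(m)=0$ for $m\le0$. The sequences $\om$ and $U_k$ are
log-concave and supported on intervals.

Let $\kappa=2$ in the odd symplectic and odd orthogonal types, and $\kappa=1$ otherwise. Given $p$, the variable $X$
is a constant plus a sum of independent variables: one for each step, and one more if $\kappa=2$. Its conditional
mean $Y$ and variance $S_u$ are the first two derivatives of $\log W_p(e^u)$ in $u$. Denote the corresponding
derivatives of $\log[m]$ by $\mu(m)$ and $v_u(m)$. A path has $2d+p_n-1$ non-level steps, so
\begin{align}
Y&=2\sum_{0<k<n}\mu(p_k)+\kappa\mu(p_n)+\kappa'd+\kappa''(p_n-1),\label{Y}\\
S_u&=2\sum_{0<k<n}v_u(p_k)+\kappa v_u(p_n)-(2d+p_n-1)v_u(2),\label{S}
\end{align}
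with constants $|\kappa'|,|\kappa''|\le1$. Let $B(x)=x/(1-e^{-x})$. Then $0\le B'\le1$, the derivatives $B''$ and
$B'''$ are bounded, and
\begin{equation}\label{muv}
\mu(m)=\int_1^mB'(ut)\,dt,\qquad v_u(m)=\int_1^mtB''(ut)\,dt .
\end{equation}
In particular $\mu$ is $1$-Lipschitz. If $\ell<n$, then $v_u(m)=\rho\ell^2-m^2\rho^m(1-\rho^m)^{-2}$. Hence
\begin{equation}\label{vlim}
0\le v_u(m)\le\rho\ell^2,\qquad v_u(m)\sim\rho\ell^2\ \text{ as } m/\ell\to\infty,\ \text{uniformly in }\rho .
\end{equation}
If $\ell=o(n)$, a change of $u$ by $o(1/\ell)$ multiplies $\rho$ and $\ell$ by $1+o(1)$.

\subsection{Two properties of the paths}
For $p,p'\in\bZ^n$ let $p^-$ and $p^+$ be the coordinatewise floor and ceiling of $(p+p')/2$.

\begin{thm}[{\cite[Theorem 1.2]{HKS}}]\label{PL}
Suppose that $f_1,\dots,f_4:\bZ^n\to[0,\infty)$ satisfy $f_1(p)f_2(p')\le f_3(p^-)f_4(p^+)$ for all $p,p'$.
Then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.
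\end{thm}

The $k$-th coordinates of $p^-$ and $p^+$ differ by at most one and have the same sum as those of $p$ and $p'$.
The same is true for the $k$-th steps. So every function of the form \eqref{law}, with any log-concave $U_k$
supported on intervals, satisfies
\begin{equation}\label{mid}
\pi(p)\pi(p')\le\pi(p^-)\pi(p^+).
\end{equation}

\begin{lem}\label{var}
One has
\[
\Var p_k\le\sum_{i\le k}\Var(p_i-p_{i-1}),\qquad \Var d\le4\sum_{i\le n}\Var(p_i-p_{i-1}).
\]
In particular, $\Var p_k\le n$ and $\Var d\le4n$.
\end{lem}
\begin{proof}
The path is a Markov chain, and $\Pr(p_i=m'\mid p_{i-1}=m)$ is proportional to $\om(m'-m)h_i(m')$. Here $h_i$
is obtained from $\om$ and $U_i,\dots,U_n$ by products and convolutions, so it is log-concave.

Compare the transitions from $m$ and from $m+1$. Since $\om$ is log-concave, the next position is stochastically
larger in the second case. Since $h_i$ is log-concave, the next step is stochastically smaller in the second case.
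So under the quantile coupling the two chains stay at distance one until they meet, and they coincide afterwards.
Their steps differ at most once.

Therefore, for fixed $p_0,\dots,p_{i-1}$, the quantities $\bE(p_k\mid p_0,\dots,p_i)$ and
$\bE(d\mid p_0,\dots,p_i)$ are Lipschitz in $p_i$, with constants $1$ and $2$. The lemma follows by summing the
variances of the martingale differences.
\end{proof}

\subsection{Criteria for log-concavity}
\begin{lem}\label{crit}
Let $\varsigma\to\infty$ and $\varsigma=O(n^{3/2})$. Suppose that
\begin{equation}\label{char}
|\bE e^{i\theta X}|\le Ce^{-c\varsigma^2\theta^2}+Ce^{-cn},\qquad|\theta|\le\pi,
\end{equation}
and that $(X-s)/\varsigma$ converges to a law with smooth positive density $f$, where $(\log f)''(0)<0$.
Then \eqref{bad} fails for large $n$.
\end{lem}
\begin{proof}
Put $x_j=\Pr(X=s+j)$, $\Delta_+=x_1-x_0$ and $\Delta_-=x_0-x_{-1}$. Fourier inversion gives
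\[
\varsigma x_j=\frac1{2\pi}\int_{-\pi\varsigma}^{\pi\varsigma}\bE e^{it(X-s)/\varsigma}\,e^{-ijt/\varsigma}\,dt .
\]
By \eqref{char} and dominated convergence, $\varsigma x_0\to f(0)$, $\varsigma^2\Delta_\pm\to f'(0)$ and
$\varsigma^3(\Delta_+-\Delta_-)\to f''(0)$. Since $x_0^2-x_1x_{-1}=\Delta_+\Delta_--x_0(\Delta_+-\Delta_-)$,
we get $\varsigma^4(x_0^2-x_1x_{-1})\to f'(0)^2-f(0)f''(0)>0$.
\end{proof}

The next criterion covers the two ends of the sequence.

\begin{lem}\label{ends}
Let $t_n>0$. Suppose that, after multiplication by constants, $H_n(\la t_n)$ converges for every $\la>0$ to an
entire function with positive, strictly log-concave Taylor coefficients. If $r/t_n$ is bounded, then \eqref{bad}
fails for large $n$. The same holds with $P$ and $1/r$ in place of $H_n$ and $r$.
\end{lem}
\begin{proof}
The polynomials have nonnegative coefficients, so by Vitali's theorem they converge locally uniformly in
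$\mathbb C$. Hence $s=rH_n'(r)/H_n(r)$ is bounded. The Taylor coefficients also converge, which gives the
claim. For $P$, replace $s$ with $D-s$.
\end{proof}

\begin{lem}\label{clt}
Suppose that $\sigma\to\infty$ and that for every fixed $z>0$
\[
\sup_{|u'-u|\le z/\sigma}|S_{u'}/\sigma^2-\tau^2|\to0\quad\text{in probability},
\]
where $\tau$ is a constant. Then $\bE(e^{it(X-Y)/\sigma}\mid p)\to e^{-\tau^2t^2/2}$ in probability.
\end{lem}
\begin{proof}
By Taylor's formula, $\log\bE(e^{z(X-Y)/\sigma}\mid p)=z^2S_{u'}/(2\sigma^2)$ for some $u'$ between $u$ and
$u+z/\sigma$. Choose sets of paths, of probability tending to one, on which the convergence in the hypothesis is
uniform for every $z$. Then apply the continuity theorem for moment generating functions to an arbitrary sequence of
paths from these sets.
\end{proof}

It remains to provide the bound \eqref{char}. Put $m_0=\lceil\eta\ell\rceil$ if $\rho\to1$, where $\eta>0$ is a
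small constant, and $m_0=2$ otherwise. We call a step \emph{high} if both of its ends are at least $m_0$.

\begin{lem}\label{high}
Suppose that, with probability at least $1-Ce^{-cn}$, at least $cn$ steps are high. Then \eqref{char} holds with
$\varsigma=\sigma$, and $\bE S_u\ge c\sigma^2$. If $r\to1$, the hypothesis holds for small enough $\eta$.
\end{lem}
\begin{proof}
Let $w(q)=\sum w_jq^j$ be the weight of a high step, and let $\phi$ be the characteristic function of the
corresponding variable. Since $w$ is palindromic, $|\phi|$ does not change if we replace $r$ with $\rho$.
Then the value $j$ has probability $x_j=w_j\rho^j/w(\rho)$. We have $w(\rho)\le4\ell^2$, and $w_j\ge(j+1)/2$ for
$j<m_0$. If $\rho\to1$, then $x_j\ge c/\ell$ for $m_0/2\le j<m_0$. Otherwise $\ell$ is bounded, $x_0\ge c$ and
$x_1\ge c\rho$. In both cases
\[
1-|\phi(\theta)|^2=\sum_{j,k}x_jx_k\bigl(1-\cos(j-k)\theta\bigr)\ge c\rho\min(1,\ell^2\theta^2),
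\qquad|\theta|\le\pi .
\]
Multiplying the resulting bounds on $|\phi|$ over the high steps gives \eqref{char}. Letting $\theta\to0$ shows that
each high step has variance at least $c\rho\ell^2$.

Now let $r\to1$. Let $p^*$ be the highest path: $p^*_k=1+\min(k,n-k)$ in type $A$ and $p^*_k=1+k$ otherwise.
Since $p_k\le p_k^*$, we have
\[
\pi(p)\le\frac{W_p(r)}{W_{p^*}(r)}\le C^n\prod_k\frac{[p_k]}{[p_k^*]},
\]
and all factors of the product are at most one. Suppose that $p_k<m_0$ for more than $n/4$ indices $k$. At least
$n/8$ of them satisfy $p_k^*\ge n/16$, and for those the factor is at most $C\eta$. Here $C$ does not depend on
$\eta$. So all such paths together have probability at most $3^nC^n(C\eta)^{n/8}$, which is less than $e^{-n}$ for
small $\eta$. The other paths have at least $n/2$ high steps.
\end{proof}

\section{Log-concavity: the central case}\label{S3}
Here we treat case (I). We have $u=O(1/n)$ and $\sigma\asymp n^{3/2}$, and \eqref{char} holds by
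Lemma \ref{high}. Formula \eqref{muv} gives, for $1\le m\le n+1$,
\[
\partial_m^2\mu=O(1/n),\qquad\partial_mv_u=O(n),\qquad\partial_uv_u=O(n^3).
\]
By \eqref{S} and Lemma \ref{var}, $S_u$ is $O(n^3)$ and has standard deviation $O(n^{5/2})$. Moreover
$S_{u'}-S_u=O(n^{5/2})$ if $u'-u=O(1/\sigma)$. We may assume that $\bE S_u/\sigma^2\to\tau^2$, and $\tau>0$ by
Lemma \ref{high}. So Lemma \ref{clt} applies.

Next we linearize $Y$. Put $\bar p_k=\bE p_k$ and
\[
L(p)=2\sum_{0<k<n}\mu'(\bar p_k)(p_k-\bar p_k).
\]
By \eqref{Y}, the difference $Y-L$ is a constant plus $O\bigl(n+n^{-1}\sum(p_k-\bar p_k)^2\bigr)$.
Since $\bE Y=s$, Lemma \ref{var} gives $\bE|Y-s-L|=O(n)$ and $\bE L^2\le4n^3$. We may therefore assume that
$L/\sigma$ converges to a law $\nu$. By Lemma \ref{clt}, $(X-s)/\sigma$ converges to the convolution of $\nu$
with the normal law $\mathcal N(0,\tau^2)$. Let $f$ be the density of this convolution.

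\begin{lem}
One has $(\log f)''(0)<0$.
\end{lem}
\begin{proof}
The values $L(p^\pm)$ differ from $(L(p)+L(p'))/2$ by at most $n=o(\sigma)$. Let $I,J$ be compact intervals.
We apply \eqref{mid} and Theorem \ref{PL} to $\pi$ multiplied by indicator functions, and pass to the limit.
This gives
\[
\nu(I)\,\nu(J)\le\nu\Bigl(\frac{I+J}2\Bigr)^2 .
\]
Hence the upper semicontinuous function $x\mapsto\nu([x-h,x+h])$ is log-concave for every $h>0$.

Let $\gamma$ be the density of $\mathcal N(0,\tau^2/2)$. Convolution preserves log-concavity, so letting $h\to0$
we find that $g=\nu*\gamma$ is log-concave. It is also smooth and positive. We have $f=g*\gamma$,
$f'=g'*\gamma=g*\gamma'$ and $f''=g'*\gamma'$. Therefore $(\log f)''(0)$ is the covariance of $(\log g)'(y)$ and
$2y/\tau^2$ with respect to the density proportional to $g(y)\gamma(y)$. The first function is non-increasing and
non-constant, and the second is strictly increasing. So the covariance is negative.
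\end{proof}

Lemma \ref{crit} now rules out case (I).

\section{Log-concavity: cells of small dimension}\label{S4}
Here we treat case (II), so that $\rho=1/r$ and $\ell=o(n)$. We first show that the path is close to $p^*$.
Let $M=\lfloor n/2\rfloor$ in type $A$ and $M=n$ otherwise. For $k\le M$ we call the $k$-th step a \emph{defect} if
it is not up. In type $A$ we also call the $(n+1-k)$-th step a defect if it is not down.

\begin{lem}\label{defect}
For $k\le M$, each of these steps is a defect with probability at most $2\rho^{2(M-k)}$.
\end{lem}
\begin{proof}
We use the inequality $[m+1]\ge r[m]$. Outside type $A$, if the $k$-th step is a defect, add one to
$p_k,\dots,p_n$. This map is injective and multiplies the weight \eqref{law} by at least
$r^{2(n-k)+1}/(1+r)\ge r^{2(n-k)}/2$.

In type $A$ the numbers of up and down steps are equal. So we may replace $\om$ with $\tilde\om$, where
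$\tilde\om(\pm1)=\sqrt r$ and $\tilde\om(0)=1+r$. In particular, the law is invariant under reversal of the path.
If the steps $k$ and $n+1-k$ are both defects, add one to $p_k,\dots,p_{n-k}$. This multiplies the weight by at
least $r^{2(n-2k)}/4$. So both are defects with probability at most $4\rho^{2(n-2k)}$.

It remains to show that this probability is at least the square of the probability in question. For even $n$, the
two halves of the path are independent and identically distributed given $p_M$, and the claim follows from the
Cauchy--Schwarz inequality. For odd $n$, write the middle factor as
\[
\tilde\om(p_{M+1}-p_M)=\sum_m\xi(m-p_M)\,\xi(m-p_{M+1}),
\]
where $\xi(0)=1$, $\xi(1)=\sqrt r$ and $\xi=0$ elsewhere. Then condition on $m$ instead.
\end{proof}

\subsection{The case $n\rho\to\infty$}
In this case $\sigma/\ell\to\infty$. Lemmas \ref{var} and \ref{defect} give $\Var d\le C\ell$ and
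$\Var p_k\le8\ell\rho^{2(M-k)}$ for $k\le M$. In type $A$ the same bound holds for $p_{n-k}$. Adding the standard
deviations in \eqref{Y}, we obtain
\[
\Var Y\le C\ell^3=o(\sigma^2),
\]
because $\ell/(n\rho)\to0$.

The expected number of defects is $O(\ell)$. So with probability tending to one there are at most $\sqrt{n\ell}$
defects. Then all but $o(n)$ steps are non-level, and all but $o(n)$ heights exceed $\sqrt{n\ell}$.
By \eqref{S} and \eqref{vlim}, Lemma \ref{clt} applies with
\[
\tau^2=\lim\Bigl(2-\frac{(1-\rho)^2}{(1+\rho)^2}\Bigr)\ge1 .
\]
Hence $(X-s)/\sigma$ converges to $\mathcal N(0,\tau^2)$.

If $r\to1$, then \eqref{char} holds by Lemma \ref{high}. If $r$ stays away from $1$, then by Lemma \ref{defect}
the first $M/2$ steps are all up with probability at least $1-Ce^{-cn}$, and Lemma \ref{high} applies again.
Now Lemma \ref{crit} contradicts \eqref{bad}.

\subsection{The case of bounded $n\rho$}
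Fix $\la>0$ and apply Lemma \ref{defect} with $\rho=\la/n$. With probability tending to one, there are no defects
with $k<M$. At most $27$ paths have this property, so these paths account for a fraction $1-o(1)$ of $P(\la/n)$.

The contribution of such a path to $P(q)$ is $q^DW_p(1/q)$. It equals $q^{e(p)}$, with $e(p)\ge0$, times a product of
$n+O(1)$ polynomials. All but boundedly many of them are $1+q+O(q^2)$, and the others are $1+O(q)$, uniformly in $n$.
Thus
\[
P(\la/n)=\beta_ne^\la+o(1),
\]
where $\beta_n$ is the number of these paths with $e(p)=0$. It does not depend on $\la$, and it is positive for
large $n$ because $P(\la/n)\ge1$. The Taylor coefficients of $e^\la$ are strictly log-concave, so Lemma \ref{ends}
contradicts \eqref{bad}. This rules out case (II).

\section{Log-concavity: cells of small codimension}\label{S5}

\subsection{The case $r\to1$}
We begin with case (III). Put $\delta=-u$. Then $\delta\to0$, $n\delta\to\infty$ and $\sigma\sim\sqrt n/\delta$,
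and \eqref{char} holds by Lemma \ref{high}. Set
\[
R=\sum_{0<k<n}r^{p_k},\qquad h=\lceil\delta^{-1}\log(n\delta)\rceil=o(n).
\]
We write $\pi\propto\Pi\,\Omega$, where
\[
\Pi(p)=\prod_{0<k<n}(1-r^{p_k})^2,\qquad\Omega(p)=U_n(p_n)\prod_{k=1}^n\om(p_k-p_{k-1}).
\]

\begin{lem}\label{repel}
For $0\le z\le2$ one has $\bE e^{zR}\le e^{Czh}$.
\end{lem}
\begin{proof}
By Jensen's inequality it suffices to take $z=2$. Since $\Pi\le e^{-2R}$, we have
$\bE e^{2R}\le\sum\Omega/\sum\Pi\Omega$.

In the orthogonal types put $y=2(1+r)$ and consider the random walk with step law $\om/y$. In the other types put
$y=(1+\sqrt r)^2$ and consider the walk with step law $\tilde\om/y$, with $\tilde\om$ as in the proof of
Lemma \ref{defect}. In both cases $\sum\Omega\le(n+1)^2y^n$. For the symplectic types this uses
$r^{d+p_n-1}\le(\sqrt r)^{2d+p_n-1}$.

For the lower bound take the paths which begin with $h$ up steps, end with $h$ down steps, and stay above height $h$
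in between. Outside the orthogonal types we also require $p_n=1$. For these paths
\[
\Pi\ge(1-r^h)^{2n}\prod_{m\ge1}(1-r^m)^4\ge e^{-C/\delta}.
\]
Consider our walk with $n-2h$ steps. In the orthogonal types it ends at a nonnegative point with probability at
least $1/2$. In the other types its endpoint has a symmetric log-concave law, so it ends at zero with probability at
least $1/(2n+1)$. Any such trajectory has a cyclic shift which stays nonnegative: start at a minimum. Hence
\[
\sum\Pi\Omega\ge e^{-C/\delta}r^hy^{n-2h}/(Cn^2).
\]
Since $1/\delta\le h$ and $\log n\le2h$ for large $n$, the lemma follows.
\end{proof}

In particular $\bE R=o(n)$. So for every fixed $A$, the expected number of $k$ with $p_k\le A\ell$ is $o(n)$.
By \eqref{S}, \eqref{vlim} and the bound $v_u(2)\le1/4$, Lemma \ref{clt} applies with $\tau^2=2$.

\begin{lem}\label{conc}
One has $\Var Y=o(\sigma^2)$.
\end{lem}
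\begin{proof}
Put $\psi(x,m)=\log(1-e^{-xm})$ and $g(m)=\partial_x\psi(\delta,m)=m/(e^{\delta m}-1)$. Then $\mu+g$ is constant.
By \eqref{Y} and Lemma \ref{var}, it suffices to prove that $F=2\sum_{0<k<n}g(p_k)$ has variance $o(\sigma^2)$.

The function $\psi$ is jointly concave on $(0,\infty)^2$. Indeed, it is the composition of the concave function
$\sqrt{xm}$ with the increasing concave function $z\mapsto\log(1-e^{-z^2})$. Let $t=1/\sigma$.
We claim that for positive integers $a,b$, with $m^-$ and $m^+$ the floor and ceiling of $m=(a+b)/2$,
\begin{equation}\label{round}
\psi(\delta+t,a)+\psi(\delta-t,b)\le\psi(\delta,m^-)+\psi(\delta,m^+)+t\,|g(m^-+1)-g(m^-)|.
\end{equation}
If $a+b$ is even, this follows from concavity. Otherwise consider
$\Psi(x,z)=\psi(\delta+x,m+z)+\psi(\delta-x,m-z)$. This function is concave and even, so it is non-increasing along
the rays from the origin. Hence $\Psi(t,(a-b)/2)\le\Psi(t',\pm1/2)$ for some $0<t'\le t$. Bounding $\psi$ by its
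tangent at $\delta$ in the first variable, we get \eqref{round}.

Put
\begin{align*}
\Sigma_\pm&=2\sum_{0<k<n}\bigl(\psi(\delta\pm t,p_k)-\psi(\delta,p_k)\bigr),\\
\Gamma&=2t\sum_{0<k<n}|g(p_k+1)-g(p_k)|.
\end{align*}
The function $\Omega$ satisfies \eqref{mid}. Together with \eqref{round}, this shows that Theorem \ref{PL} applies to
$\pi e^{\Sigma_+}$, $\pi e^{\Sigma_-}$, $\pi e^\Gamma$ and $\pi$. Thus
$\bE e^{\Sigma_+}\,\bE e^{\Sigma_-}\le\bE e^\Gamma$. We have
\[
|g(m+1)-g(m)|\le C(1+\delta m)r^m\le C(r^m+1/n)\log n,
\]
so $\Gamma\le Ct(R+1)\log n$. Since $th\log n=O(n^{-1/2}\log^2n)$, Lemma \ref{repel} gives $\bE e^\Gamma\to1$.

On the other hand, $|\partial_x^2\psi(x,m)|\le C\delta^{-2}r^{m/2}$ for $|x-\delta|\le t$. Hence
\[
\Sigma_\pm\ge\pm tF-\frac Cn\sum_{0<k<n}r^{p_k/2}\ge\pm tF-C\sqrt{R/n}.
\]
Let $(F',R')$ be an independent copy of $(F,R)$, and let $\Theta=C\sqrt{R/n}+C\sqrt{R'/n}$. Symmetrizing in the
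two copies, we obtain
\[
\bE\bigl(e^{-\Theta}\cosh t(F-F')\bigr)\le1+o(1).
\]
The variable $\Theta$ is bounded and tends to zero in mean. Hence $\bE\bigl(\cosh t(F-F')-1\bigr)\to0$, and so
$t^2\Var F\to0$.
\end{proof}

Thus $(X-s)/\sigma$ converges to $\mathcal N(0,2)$, and Lemma \ref{crit} rules out case (III).

\subsection{The case $r\to r_0<1$: types A and C}\label{S52}
We turn to case (IV). By Proposition \ref{integral}, for fixed $\la>0$,
\[
H_n(\la/n^2)\to\frac2\pi\int_0^\pi e^{2\sqrt\la\cos\chi}\sin^2\chi\,d\chi=\sum_{k\ge0}\frac{\la^k}{k!\,(k+1)!}.
\]
By Lemma \ref{ends} we may therefore assume that $n\sqrt r\to\infty$. Put
\[
\beta=\frac{\sqrt r}{(1+\sqrt r)^2},\qquad
\Lambda(u)=\log\frac{(1+e^{u/2})^2}{(1-e^u)(1-e^{2u})},\qquad\varsigma^2=n\Lambda''(u).
\]
Then $\Lambda''\asymp\sqrt r$ and $\Lambda'''=O(\sqrt r)$. We have
$1+r+2\sqrt r\cos\chi=(1+\sqrt r)^2(1-4\beta\sin^2(\chi/2))$ and $n\beta\to\infty$. So the substitution
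$\chi=x/\sqrt{n\beta}$ and dominated convergence give
\begin{equation}\label{laplace}
H_n(r)\sim\frac{\sqrt\pi}4K(\sqrt{r_0},0)\,(n\beta)^{-3/2}e^{n\Lambda(u)}.
\end{equation}
The same formula holds with $re^{z/\varsigma}$ in place of $r$, for every fixed real $z$. Hence the moment
generating function of $(X-n\Lambda'(u))/\varsigma$ tends to $e^{z^2/2}$. The means converge as well, so
$(X-s)/\varsigma$ converges to $\mathcal N(0,1)$.

Now let $q=re^{i\theta}$ with $|\theta|\le\pi$. Factoring
$1+q+2\sqrt q\cos\chi=(1+\sqrt qe^{i\chi})(1+\sqrt qe^{-i\chi})$, we find
\begin{align*}
|1+q+2\sqrt q\cos\chi|&\le(1+\sqrt r)^2e^{-2\beta(1-\cos(\theta/2)\cos\chi)}\\
&\le(1+\sqrt r)^2e^{-c\beta(\theta^2+\chi^2)}.
\end{align*}
Also $|(1-q)(1-q^2)|\ge(1-r)(1-r^2)$, and $K$ is bounded. So Proposition \ref{integral} and \eqref{laplace} give
$|H_n(q)|\le CH_n(r)e^{-cn\beta\theta^2}$. This is \eqref{char}, and Lemma \ref{crit} contradicts \eqref{bad}.

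\subsection{The case $r\to r_0<1$: orthogonal types}
Fix $r_1\in(r_0,1)$. For $0\le r\le r_1$ let $\bE_0$ denote the expectation for the unconstrained walk $(p_k)$ which
starts at $1$ and has step law $\om/(2+2r)$. Put $t_k=r^{p_k}$ if $p_k\ge1$ and $t_k=1$ otherwise.
By Theorem \ref{paths},
\[
H_n(r)=2^n(1-r)^{2-\kappa-2n}G_n(r),\qquad G_n(r)=\bE_0\Bigl((1-t_n)^\kappa\prod_{0<k<n}(1-t_k)^2\Bigr).
\]
Computing the expectation over one step, we get
\begin{equation}\label{drift}
\bE_0t_k\le\bE_0\,r_1^{p_k/2}\le\vartheta^k,\qquad\vartheta=\frac{(1+\sqrt{r_1})^2}{2(1+r_1)}<1 .
\end{equation}
So $G_n$ converges uniformly on $[0,r_1]$ to a continuous function $G$, and $G(0)=1$. This function is positive.
Indeed, given that the first $A$ steps are up, the expectation of $\sum_{k>A}t_k$ is at most
$r_1^{A/2}/(1-\vartheta)$, which is less than $1/4$ for large $A$.

It follows that $2^{-n}H_n(\la/n)\to e^{2\la}$. By Lemma \ref{ends} we may assume that $nr\to\infty$, so that
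$\sigma\to\infty$. Put $\Lambda(u)=-2\log(1-e^u)$. Then $n\Lambda''(u)=2\sigma^2$, $\Lambda'''=O(\Lambda'')$ and
\[
H_n(r)\sim2^n(1-r_0)^{2-\kappa}G(r_0)e^{n\Lambda(u)}.
\]
The same formula holds with $re^{z/\sigma}$ in place of $r$. As in Section \ref{S52}, we conclude that
$(X-s)/\sigma$ converges to $\mathcal N(0,2)$.

Finally, $G_n\ge c$, so $\pi$ is at most $C$ times the law of the walk. By \eqref{drift}, $\pi(p_k=1)\le C\vartheta^k$.
Hence all the steps after time $n/2$ are high with probability at least $1-Ce^{-cn}$. Lemmas \ref{high} and
\ref{crit} contradict \eqref{bad}. This rules out case (IV) and completes the proof of Theorem \ref{main}.

\appendix
\section{Examples}
For $SOF^a_5$ there are five paths. Grouping them by the endpoint $p_2=1,2,3$, we get from Theorem \ref{paths}
\[
H_2=(1+q)+(1+[2]^2)[2]+[3]^2=4+7q+6q^2+3q^3+q^4 .
\]
For $SpF^a_5$, Theorem \ref{cf} gives
\[
H_2=[3]([3]+q[4])=1+3q+5q^2+5q^3+4q^4+2q^5+q^6 .
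\]
Both agree with the tables in \cite{BF1}. In the second example $b_1^2=b_0b_2$, so the strict inequalities of
Theorem \ref{main} do not hold for all $N$. However, all the polynomials listed in \cite{BF1} are log-concave.
This suggests the following strengthening of the Bigeni--Feigin conjecture, which by Theorem \ref{main} has at most
finitely many exceptions.

\begin{conj}
The Betti numbers of $F^a_N$, $SpF^a_N$ and $SOF^a_N$ are log-concave for every $N$.
\end{conj}

\end{document}
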